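\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,tmargin=3.5cm,bmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
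\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Realisable hermitian structures]{On realisable hermitian structures in arithmetic:\\ the square root of the inverse different}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semiabelian group of odd order. We determine, up to isometry and not only up to stable isometry, the hermitian modules that occur as the square root of the inverse different of a tamely ramified $G$-extension of $\QQ$. The relation imposed by Galois-Gauss sums turns out to be the only restriction. As an application, we show that every positive definite unimodular lattice is an orthogonal summand of the square root of the inverse different of infinitely many number fields of prime degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We have two aims in this article. The first is to give a method for constructing Galois extensions of number fields in which the square root of the inverse different, with its trace form, has a prescribed isometry class. The second is to use this method to prove a converse to the known relations between such modules and Galois-Gauss sums.

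To explain the problem, let $L/K$ be a Galois extension of number fields whose group $G$ has odd order. The inverse different of $L/K$ is then the square of a fractional ideal $\cA_{L/K}$, and this ideal is self-dual for the trace form. Erez \cite{Erez} showed that it is a projective $\cO_K[G]$-module precisely when $L/K$ is weakly ramified. For $K=\QQ$ one obtains in this way a positive definite unimodular lattice with an action of $G$, and it is natural to ask which lattices arise.

If $G$ is abelian, then Erez and Morales \cite{EM} showed that only the standard lattice $\ZZ[G]$ arises. Computations of Vinatier \cite{Vinatier} show that this is false in general.

The general theory has instead been concerned with stable invariants. Erez and Taylor \cite{ET} computed the stable hermitian class of $\cA_{L/K}$ for tame extensions. Bley, Burns and Hahn \cite{BBH} showed that the classes of $\cA_{L/K}$ in the projective, hermitian and arithmetic classgroups are all governed by one element $\mathfrak a_{L/K}$ of a relative algebraic $K$-group, which compares $\cA_{L/K}$ with Galois-Gauss sums, and that this element vanishes for tame extensions. See \cite{ABCK} and \cite{Kuang} for later developments.

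All of these invariants are defined through determinants. They take the same value on every lattice that is `principal' in the sense of Definition \ref{principal def}. For $K=\QQ$, on the other hand, the isometry classes of principal lattices are described by the class set of a definite special unitary group, and this set is typically very large. Thus the stable theory does not say which lattices occur.

We answer the question for semiabelian groups. This class contains all nilpotent groups of class two, all metacyclic groups, all soluble groups with abelian Sylow subgroups and all iterated wreath products of abelian groups. Our main result, Theorem \ref{main Q}, is that for a semiabelian group $G$ of odd order
\begin{quote}
\emph{a hermitian $G$-module is the square root of the inverse different of a tamely ramified $G$-extension of $\QQ$ if and only if it is isometric to a principal lattice, and it then arises from infinitely many such extensions.}
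\end{quote}
The existence statement holds over every number field (Theorem \ref{main K}). We do not know if it holds for all groups of odd order. For an arbitrary such group we prove only that every principal lattice occurs as an orthogonal summand after the group is enlarged (Corollary \ref{all groups}).

The necessity of the condition is a short deduction from \cite{BBH}, and is in substance the theorem of Erez and Taylor. The sufficiency is proved in three steps.

In \S\ref{tower section} we build $G$-extensions from towers of Kummer extensions, together with explicit self-dual normal bases, and prove a local-global principle for the lattices so obtained. Such towers are classical in inverse Galois theory (see Saltman \cite{Saltman} and \cite[Ch.~IV]{MM}). Each layer uses McCulloh's resolvends and Stickelberger map \cite{McCulloh}, in the symmetric form that Tsang \cite{Tsang} applied to $\cA_{L/K}$ for abelian groups. Agboola and McCulloh \cite{AM} have used resolvends to study stable classes for non-abelian groups.

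The local conditions in this principle are very restrictive, and in \S\ref{move section} we show how to meet them by changing a lattice within its isometry class. As in Kneser's method of neighbours \cite{Kneser}, strong approximation concentrates the problem at one place. We then remove it from that place by means of rational tori, at the cost of changes of a permitted kind at new places. The tori that come from the layers of the tower need not suffice, and we obtain more by imposing ramification that involves several layers at once.

In \S\ref{generation section} we prove that the resulting tori generate a group that contains the whole special unitary group. This is not formal. Because of the second Adams operator, the symmetric Stickelberger elements satisfy extra linear relations, as one sees already for a group of order seven.

Finally, \S\ref{lattice section} gives an application whose statement involves no group action. Interesting unimodular lattices have been found among square roots of inverse differents by computation (see, for example, Bachoc and Batut \cite{BaBa}). We prove that every positive definite unimodular lattice is an orthogonal summand of $\cA_{F/\QQ}$ for infinitely many totally real fields $F$ of prime degree.

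\section*{\large{Part I: The general method}}

In this part we fix a number field $K$ and a finite group $G$ of odd order and exponent $e$.

For a field $F$ of characteristic zero we write $F^c$ for an algebraic closure, $\Omega_F$ for $\Gal(F^c/F)$ and $\mu_e$ for the group of $e$-th roots of unity in $F^c$. We take $K^c\subset\CC$.

A `place' always means a non-archimedean place. For a place $v$ of $K$ we write $\cO_v$ for the valuation ring of $K_v$ and fix a uniformiser $\varpi_v$. Valuations that extend $v$ are normalised so that $\varpi_v$ has valuation one.

\section{Hermitian lattices and relative $K$-theory}

\subsection{Principal lattices}

We write $x\mapsto x^\sharp$ for the linear anti-involution of a group algebra that inverts group elements, and we endow $K[G]$ with the hermitian form $(x,y)\mapsto xy^\sharp$. Let $\bU$ be the algebraic group over $K$ of elements $x$ of the group algebra with $xx^\sharp=1$, and let $\SU$ be the kernel of the reduced norm $\Nrd$ on $\bU$.

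No non-trivial element of $G$ is conjugate to its inverse. Hence, in any characteristic, the only self-dual absolutely irreducible representation of $G$ is the trivial one. If $\Phi$ contains one character from each pair $\{\chi,\bar\chi\}$ of non-trivial irreducible characters, and $V_\chi$ affords $\chi$, then over $K^c$ it follows that
\begin{equation}\label{split form}
\bU\cong\{\pm1\}\times\prod_{\chi\in\Phi}\mathrm{GL}(V_\chi),\qquad \SU\cong\prod_{\chi\in\Phi}\mathrm{SL}(V_\chi).
\end{equation}
As a representation of $\bU$, the space $V_{\bar\chi}$ is dual to $V_\chi$.

A \emph{lattice} is a finitely generated left $\cO_K[G]$-submodule $\Lambda$ of $K[G]$ that spans $K[G]$. Its completions $\Lambda_v$ are equal to $\cO_v[G]$ for almost all $v$. For $u$ in $\bU(K)$ the lattice $\Lambda u$ is isometric to $\Lambda$. Isometries of hermitian modules are always understood to be $G$-equivariant.

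\begin{definition}\label{principal def}
A lattice $\Lambda$ is \emph{principal} if it is projective and self-dual and the element $[\Lambda,\id,\cO_K[G]]$ of $K_0(\cO_K[G],K[G])$ is zero.
\end{definition}

For $K=\QQ$ it follows from \cite[Th.~3.2]{BBH} that a principal lattice has the same projective, hermitian and arithmetic class as $\ZZ[G]$. The next result shows that the principal lattices make up the special genus of the standard lattice.

\begin{lemma}\label{generators}
A lattice $\Lambda$ is principal if and only if for each $v$ there exists $x_v$ in $\SU(K_v)$ with $\Lambda_v=\cO_v[G]x_v$.
\end{lemma}

\begin{proof}
A projective lattice is locally free. Fix $v$, set $R=\cO_v[G]$ and write $\Lambda_v=Rx$. Then $\Lambda_v$ is self-dual if and only if $h=xx^\sharp$ lies in $R^\times$. Since $K_1(R)$ is generated by units and $\Nrd$ is injective on $K_1(K_v[G])$, the $v$-component of $[\Lambda,\id,\cO_K[G]]$ vanishes if and only if $\Nrd(x)\in\Nrd(R^\times)$. This proves that the condition is sufficient. For the converse we may assume that $\Nrd(x)=1$, and it is enough to find $w\in R^\times$ with $\Nrd(w)=1$ and $ww^\sharp=h$, for then we can take $x_v=w^{-1}x$.

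If $v\nmid|G|$, then (\ref{split form}) holds integrally over an unramified extension of $\cO_v$. The solutions $w$ therefore form a torsor under a smooth $\cO_v$-group scheme with connected fibres. This torsor has a point by Lang's theorem and Hensel's lemma.

If $v$ divides $|G|$, then its residue characteristic $p$ is odd. Let $J$ be the radical of $R$. Since $\Nrd(h)=1$ and the decomposition map is surjective \cite[Th.~33]{Serre}, the element $h$ has determinant one in each simple factor of $R/J$. Apart from the factor of the trivial representation, these factors are either exchanged in pairs by $\sharp$ or carry an involution of the second kind. By the classification of hermitian forms over finite fields, $h\equiv w_0w_0^\sharp$ modulo $J$ for some $w_0$ of determinant one in each factor. Such an element is a product of commutators in $(R/J)^\times$, and so lifts to a unit of $R$ of reduced norm one. This reduces us to the case that $h$ lies in the pro-$p$ group $1+J$. We then take $w$ to be the square root of $h$ in this group. It is a limit of powers of $h$, so $w=w^\sharp$ and $\Nrd(w)=1$.
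\end{proof}

\subsection{Resolvends}\label{resolvend section}

For a continuous homomorphism $\phi:\Omega_F\to G$ we set
\[
L_\phi=\{x\in F^c[G]:\sigma(x)=x\phi(\sigma)\text{ for all }\sigma\in\Omega_F\}.
\]
With coefficientwise multiplication this is the Galois $G$-algebra attached to $\phi$. If $r\in L_\phi$ is invertible in $F^c[G]$, then $L_\phi=F[G]r$.

If $\phi$ is surjective and cuts out the field $L$, then $a\mapsto\sum_g g(a)g^{-1}$ identifies $L$ with $L_\phi$. Under this identification the trace form
\[
t_{L/F}(a,b)=\sum_{g\in G}\tr_{L/F}(a\,g(b))\,g
\]
corresponds to $(x,y)\mapsto xy^\sharp$.

Now let $F=K_v$ and let $\phi$ be tamely ramified, with ramification index $e_0$. The square root $\cA_\phi$ of the inverse different of $L_\phi$ has valuation $-(e_0-1)/2e_0$. Hence
\begin{equation}\label{valuation description}
\cA_\phi=\{x\in L_\phi:\text{every coefficient of $x$ has valuation}>-1/2\}.
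\end{equation}

\begin{lemma}\label{generator test}
Let $\phi:\Omega_{K_v}\to G$ be tamely ramified. If $r\in L_\phi$ satisfies $rr^\sharp=1$ and all of its coefficients have valuation greater than $-1/2$, then $\cA_\phi=\cO_v[G]r$.
\end{lemma}

\begin{proof}
By (\ref{valuation description}) one has $\cO_v[G]r\subseteq\cA_\phi$, and both modules are self-dual.
\end{proof}

\section{Kummer towers and a local-global principle}\label{tower section}

In the rest of Part I we assume that $G$ is \emph{semiabelian} \cite[Ch.~IV, \S2]{MM}. This means that $G$ is generated by abelian subgroups $A_1,\dots,A_k$ such that $A_i$ normalises $A_j$ whenever $i<j$. We fix such subgroups, and set $G_0=1$ and $G_i=A_iG_{i-1}$. Each $G_i$ is a subgroup, and $G_k=G$.

\subsection{Stickelberger cocharacters}

For a homomorphism $\gamma:\mu_e\to G$ we define
\[
\lambda_\gamma(x)=\sum_{|j|<e/2}x^j\epsilon_{\gamma,j},\qquad \epsilon_{\gamma,j}=\frac1e\sum_{\zeta\in\mu_e}\zeta^{-j}\gamma(\zeta).
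\]
The elements $\epsilon_{\gamma,j}$ are orthogonal idempotents with sum one, and $\epsilon_{\gamma,j}^\sharp=\epsilon_{\gamma,-j}$. Thus $\lambda_\gamma$ is a cocharacter of $\bU$. For $\zeta\in\mu_e$, $g\in G$ and $\sigma\in\Omega_F$ one has
\begin{equation}\label{lambda rules}
\lambda_\gamma(\zeta)=\gamma(\zeta),\qquad g\lambda_\gamma(x)g^{-1}=\lambda_{g\gamma g^{-1}}(x),\qquad \sigma(\lambda_\gamma(x))=\lambda_{\gamma\circ\sigma^{-1}}(\sigma x).
\end{equation}

For an abelian subgroup $A$ of $G$ we write $T_A$ for the identity component of the unitary group of $K[A]$. It is a $K$-torus in $\bU$, and $\lambda_\gamma$ factors through $T_A$ if $\gamma$ has values in $A$.

\subsection{Towers}

\subsubsection{} We set $X_i=\Hom(\mu_e,A_i)$. By induction on $i$ we define a \emph{tower of length $i$ over $F$}, together with an element $r_i$ of $F^c[G]$ and a homomorphism $\phi_i:\Omega_F\to G_i$ that satisfy
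\begin{equation}\label{frame}
r_ir_i^\sharp=1,\qquad \sigma(r_i)=r_i\phi_i(\sigma)\quad(\sigma\in\Omega_F).
\end{equation}

The empty tower has $r_0=1$ and $\phi_0=1$. Given a tower of length $i-1$, we let $\Omega_F$ act on $X_i$ by
\[
\sigma\cdot\gamma=\phi_{i-1}(\sigma)\,(\gamma\circ\sigma^{-1})\,\phi_{i-1}(\sigma)^{-1}.
\]
A tower of length $i$ is obtained by adding a layer of \emph{entries} $z_\gamma\in F^{c\times}$, indexed by $\gamma\in X_i$, such that the map $\gamma\mapsto z_\gamma^e$ is $\Omega_F$-equivariant. We then set
\begin{equation}\label{layer}
r_i=r_{i-1}\prod_{\gamma\in X_i}\lambda_\gamma(z_\gamma),\qquad
\phi_i(\sigma)=\Bigl(\prod_{\gamma\in X_i}(\sigma\cdot\gamma)\bigl(\sigma(z_\gamma)/z_{\sigma\cdot\gamma}\bigr)\Bigr)\phi_{i-1}(\sigma).
\end{equation}
The equalities (\ref{frame}) follow from (\ref{lambda rules}), and they imply that $\phi_i$ is a homomorphism.

A \emph{tower} is a tower $z$ of length $k$, and we write $r(z)$ and $\phi_z$ for $r_k$ and $\phi_k$. We call $z$ tame if $\phi_z$ is tamely ramified. For a tame tower over $K$ or $K_v$ we set
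\[
M(z)=\cA_{\phi_z}\cdot r(z)^{-1}.
\]
This is a lattice in $K[G]$, respectively $K_v[G]$, that is isometric to $\cA_{\phi_z}$. Any $K$-embedding $\iota:K^c\to K_v^c$ takes a tame tower $z$ over $K$ to a tame tower $\iota z$ over $K_v$, and $M(\iota z)=M(z)_v$.

\begin{definition}
We write $\cM_v$ for the set of lattices $M(z)$, where $z$ runs over the tame towers over $K_v$.
\end{definition}

\begin{exam}\label{split example}
The trivial tower, with all entries equal to one, shows that $\cO_v[G]\in\cM_v$ for every $v$. Suppose that $\mu_e\subset K_v$ and $\delta\in X_i$. The tower with $z_\delta=\varpi_v^{-1}$ and all other entries equal to one has $\phi_z=1$. Hence $\cO_v[G]\lambda_\delta(\varpi_v)\in\cM_v$.
\end{exam}

\subsubsection{} We shall also need local towers with an arbitrary cyclic inertia group. Fix a primitive $e^2$-th root of unity $\xi$ in $K^c$.

\begin{lemma}\label{ramified tower}
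Let $g\in G$ and define $\gamma:\mu_e\to G$ by $\gamma(\xi^e)=g$. There is a product $R(x)$ of terms $\lambda_\delta(\xi^ax^b)$, with $\delta\in\bigcup_iX_i$ and $a,b\in\ZZ$, that has the following properties.
\begin{itemize}
\item[(i)] $R(\xi x)=R(x)g$.
\item[(ii)] If $v\nmid|G|$, $K(\xi)$ is embedded in $K_v$ and $\pi^{e^2}=\varpi_v$, then $\cO_v[G]\lambda_\gamma(\pi^e)R(\pi)^{-1}\in\cM_v$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $g=a_k\cdots a_1$ with $a_i\in A_i$. Let $F$ contain $K(\xi)$, and let $F(\pi)/F$ be an extension of degree $e^2$ with $\pi^{e^2}\in F$. Its Galois group is generated by $\sigma:\pi\mapsto\xi\pi$. We construct a tower with entries in $F(\pi)$ such that $\phi_i(\sigma)=a_i\cdots a_1$ for all $i$.

Suppose that the first $i-1$ layers are given. Define $\delta\in X_i$ by $\delta(\xi^e)=a_i$. The length $d$ of the orbit of $\delta$ divides the order of $\phi_{i-1}(\sigma)$, and so divides $e$. Set $z_{\sigma^j\cdot\delta}=\sigma^j(\pi^{e/d})$ for $0\le j<d$, and set the other entries of the layer equal to one. Since $\sigma^d(\pi^{e/d})=\xi^e\pi^{e/d}$, the equivariance condition holds, and (\ref{layer}) gives $\phi_i(\sigma)=a_i\phi_{i-1}(\sigma)$.

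The resulting tower $z$ has $r(z)=R(\pi)$, where $R$ has the stated form and does not depend on $F$ or $\pi$. Taking $\pi$ to be an indeterminate gives (i). In the situation of (ii), the element $\lambda_\gamma(\pi^e)$ lies in $L_{\phi_z}$ and its coefficients have valuation at least $-(e-1)/2e$. By Lemma \ref{generator test} it generates $\cA_{\phi_z}$, and this proves (ii).
\end{proof}

\subsection{The local-global principle}

\begin{prop}\label{local global}
Let $\Lambda$ be a lattice with $\Lambda_v\in\cM_v$ for all $v$. Let $K'/K$ be a finite extension, and let $\Sigma$ be a finite set of places at which $\Lambda_v=\cO_v[G]$. Then there is a tamely ramified Galois extension $L/K$ with group $G$, linearly disjoint from $K'$ and completely split at $\Sigma$, such that $(\cA_{L/K},t_{L/K})$ is isometric to $\Lambda$.
\end{prop}

\begin{proof}
Let $S$ be a finite set of places that contains $\Sigma$, the divisors of $|G|$ and all $v$ with $\Lambda_v\ne\cO_v[G]$. For $v\in S$ choose a tame tower $z_v$ over $K_v$ with $M(z_v)=\Lambda_v$, taking the trivial tower if $v\in\Sigma$.

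If the entries of a tower of length $i$ over $K_v$ are close enough to the corresponding entries of $z_v$, then it has the same homomorphism $\phi_i$ as $z_v$. Indeed, $r_i^{-1}\sigma(r_i)$ lies in the finite set $G$ and depends continuously on the entries, uniformly in $\sigma$. Moreover, if a tower $z'$ of length $k$ is close enough to $z_v$, then $r(z_v)r(z')^{-1}$ is an element of $K_v[G]$ close to one, and so $M(z')=M(z_v)$. Below, `close' means close enough for these conclusions to hold.

Fix a finite Galois extension $F_0/K$ that contains $K'$ and $\mu_e$, and a $K$-embedding $\iota_v:F_0\to K_v^c$ for each $v\in S$. We construct by induction a tower of length $i$ over $K$ with the following properties, where $F_i$ is the Galois extension of $K$ generated over $F_0$ by its entries.
\begin{itemize}
\item[(a)] For $v\in S$ the embedding $\iota_v$ extends to $F_i$ so as to take the entries close to those of $z_v$.
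\item[(b)] For each valuation of $K^c$ above a place $v\notin S$, at most one entry is not a unit, and such an entry has valuation $1/e$.
\item[(c)] $\phi_i(\Omega_{F_0})=G_i$.
\end{itemize}

Suppose this has been done for $i-1$. Let $E$ be the algebra of $\Omega_K$-equivariant maps $X_i\to K^c$. It is a product of number fields, one for each orbit in $X_i$, and its elements take values in $F_{i-1}$. By (a), the $e$-th power of the $i$-th layer of $z_v$ is a unit of $E\otimes_KK_v$. By Lemma \ref{dirichlet} below we can choose $\beta\in E^\times$ which approximates these units for $v\in S$ and whose divisor outside $S$ is, in each field factor of $E$, a single prime of local degree one over $K$. We can also arrange that the places of $K$ below these primes are distinct and unramified in $F_{i-1}$, and that all earlier entries are units above them.

Choose an $e$-th root $z_\gamma$ of $\beta(\gamma)$ for each $\gamma\in X_i$. A prime of local degree one is induced by exactly one embedding into $K_v^c$, so (b) holds. Furthermore, for each $\gamma$ there is a prime of $F_{i-1}$ at which $\beta(\gamma)$ is a uniformiser and the other values of $\beta$ are units. Kummer theory therefore gives $\Gal(F_i/F_{i-1})=\mu_e^{X_i}$. It follows that $\iota_v$ can be extended so as to send each $z_\gamma$ to any chosen $e$-th root of $\iota_v\beta(\gamma)$, and this gives (a). It also follows, by (\ref{layer}), that $\phi_i(\Omega_{F_{i-1}})=A_i$, and this gives (c).

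Let $z$ be the final tower. By (c), $\phi_z$ cuts out a Galois extension $L/K$ with group $G$ that is linearly disjoint from $F_0$. For $v\in S$, property (a) shows that $L/K$ is tame at $v$, that it is split if $v\in\Sigma$, and that $M(z)_v=\Lambda_v$. For $v\notin S$ the extension is tame because $v\nmid|G|$, and (b) shows that the coefficients of $r(z)$ have valuation at least $-(e-1)/2e$. So $M(z)_v=\cO_v[G]=\Lambda_v$ by Lemma \ref{generator test}. Hence $M(z)=\Lambda$.
\end{proof}

\begin{lemma}\label{dirichlet}
Let $E/K$ be a finite extension, $S$ a finite set of places of $K$ and $\mathcal N$ a non-empty open subset of $\prod_{v\in S}(E\otimes_KK_v)^\times$. Then for infinitely many primes $\mathfrak P$ of $E$ of local degree one over $K$ there is an element of $E^\times\cap\mathcal N$ whose divisor outside $S$ is $\mathfrak P$.
\end{lemma}

\begin{proof}
Choose $\beta_0\in E^\times\cap\mathcal N$ by weak approximation, and let $\mathfrak b$ be the part of $(\beta_0)$ that is prime to $S$. For any modulus $\mathfrak m$ supported on $S$, the ray class of $\mathfrak b$ contains infinitely many primes $\mathfrak P=\alpha\mathfrak b$ of local degree one, where $\alpha\equiv1$ modulo $\mathfrak m$. If $\mathfrak m$ is large enough, then $\alpha\beta_0\in\mathcal N$.
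\end{proof}

\section{Moves and admissible cocharacters}\label{move section}

Given a principal lattice $\Lambda$, we now look for $u\in\bU(K)$ such that Proposition \ref{local global} applies to $\Lambda u$.

\subsection{Moves}

\begin{definition}\label{move def}
Let $w$ be a place of $K$. An element $x$ of $\bU(K_w)$ is a \emph{move} if the following holds. For every finite set $S$ of places that contains $w$ there is an element $u$ of $\bU(K)$, arbitrarily close to $x$ at $w$ and to $1$ at the other places of $S$, such that $\cO_v[G]u\in\cM_v$ for all $v\notin S$.
\end{definition}

Since $\cO_v[G]\in\cM_v$, the identity is a move, and it is enough to check the condition for all sufficiently large sets $S$.

\begin{lemma}\label{move lemma}\
\begin{itemize}
\item[(i)] A product of moves at $w$ is a move.
\item[(ii)] Let $\Lambda$ be a lattice and $S$ a finite set of places. Suppose that for each $v\notin S$ there is a move $x_v$ with $\Lambda_vx_v\in\cM_v$. Then there exists $u\in\bU(K)$, arbitrarily close to $1$ at the places of $S$, such that $\Lambda_vu\in\cM_v$ for all $v\notin S$.
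\end{itemize}
\end{lemma}

\begin{proof}
Let $x$ and $y$ be moves at $w$, and choose $u$ for $x$ and $S$. Let $S'$ be the union of $S$ and the places with $\cO_v[G]u\ne\cO_v[G]$, and choose $u'$ for $y$ and $S'$. Then $\cO_v[G]uu'$ is equal to $\cO_v[G]u$ for $v\in S'\setminus S$ and to $\cO_v[G]u'$ for $v\notin S'$. This proves (i).

For (ii) we use induction on the number of places $w\notin S$ with $\Lambda_w\notin\cM_w$, which is finite. Given such a place, let $S'$ be the union of $S$ and the places with $\Lambda_v\ne\cO_v[G]$, and choose $u$ for $x_w$ and $S'$. Then $\Lambda_wu=\Lambda_wx_w$, and $\Lambda_vu=\Lambda_v$ at the other places of $S'$, while $\Lambda_vu=\cO_v[G]u\in\cM_v$ for $v\notin S'$. So the inductive hypothesis applies to $\Lambda u$.
\end{proof}

\subsection{The group $\bH$}

\begin{definition}\label{admissible def}
A cocharacter $\eta$ of $\bU$ over $K^c$ is \emph{admissible} if it factors through a $K$-torus of $\bU$ and is defined over a finite Galois extension $E/K$ with the following property. For almost all $v$ and every $K$-embedding $\iota:E\to K_v$, there is a move $y$ at $v$ such that
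\[
\cO_v[G]\,\eta^\iota(\varpi_v)\,y\in\cM_v.
\]
\end{definition}

The property is preserved when $E$ is enlarged. Example \ref{split example} shows that $\lambda_\delta$ is admissible for every $\delta\in\bigcup_iX_i$.

\begin{lemma}\label{torus lemma}
Let $\eta$ and $E$ be as in Definition \ref{admissible def}. For every place $w$ and every $K$-embedding $\iota_0:E\to K_w$, all elements of $\eta^{\iota_0}(K_w^\times)$ are moves.
\end{lemma}

\begin{proof}
The Galois conjugates of $\eta$ commute, so $\theta(\beta)=\prod_{\sigma\in\Gal(E/K)}\sigma(\eta(\beta))$ defines a homomorphism $\mathrm{Res}_{E/K}\Gm\to\bU$ over $K$. At a place $v$ that splits completely in $E$ one has $\theta(\beta)=\prod_\iota\eta^\iota(\iota\beta)$, where $\iota$ runs over the $K$-embeddings $E\to K_v$. Take $S$ so large that, for all $v\notin S$, the property in Definition \ref{admissible def} holds and $\theta$ maps the integral units of $E\otimes_KK_v$ into $\cO_v[G]^\times$.

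Let $a\in K_w^\times$. Use Lemma \ref{dirichlet} to choose $\beta\in E^\times$ that is close to $a$ under $\iota_0$ and close to $1$ at the other places above $S$, and whose divisor outside $S$ is a prime of local degree one. Then $\theta(\beta)$ is close to $\eta^{\iota_0}(a)$ at $w$ and to $1$ at the other places of $S$. Outside $S$ one has $\cO_v[G]\theta(\beta)=\cO_v[G]$, except at one completely split place, where this lattice is $\cO_v[G]\eta^\iota(\varpi_v)$ for some $\iota$. We may thus apply Lemma \ref{move lemma}(ii) to $\cO_K[G]\theta(\beta)$. If $u$ is the element it provides, then $\theta(\beta)u$ has the properties required by Definition \ref{move def}.
\end{proof}

We write $\bH$ for the algebraic subgroup of $\bU$ generated by the images of all admissible cocharacters. It is connected, and it is defined over $K$ because the set of admissible cocharacters is Galois stable. By (\ref{lambda rules}) it contains each $A_i$, and hence $G$. It therefore acts irreducibly on each $V_\chi$, and so it is reductive.

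\begin{lemma}\label{root lemma}
There is a finite Galois extension $E_0/K$ that splits $\bH$ and has the following property. If $v$ splits completely in $E_0$, then every $K_v$-point of a root subgroup of $\bH$, relative to any split maximal torus over $K_v$, is a move.
\end{lemma}

\begin{proof}
There are admissible cocharacters $\eta_1,\dots,\eta_s$ for which the product map $\Gm^s\to\bH$ is surjective \cite[Prop.~2.2]{Borel}. Choose $E_0$ to split $\bH$ and to serve as the field $E$ for each of them, and embed $E_0$ in $K_v$. By Lemmas \ref{move lemma}(i) and \ref{torus lemma}, the subgroup $\Gamma$ of $\bH(K_v)$ generated by the groups $\eta_j(K_v^\times)$ consists of moves. The product map is submersive at some $K_v$-point, so $\Gamma$ is open.

Let $\bH'$ be an almost simple factor of $\bH$ over $K_v$. Some $\eta_j$ does not centralise $\bH'$, and so determines a pair of opposite proper parabolic subgroups of $\bH'$. Each $K_v$-point of either unipotent radical is contracted to the identity under repeated conjugation by $\eta_j(\varpi_v)$ or its inverse, and hence lies in $\Gamma$. By \cite[Prop.~6.2]{BT}, the rational points of two such unipotent radicals generate the subgroup $\bH'(K_v)^+$, which contains the rational points of all root subgroups of $\bH'$.
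\end{proof}

\subsection{Arbitrary inertia groups}

The cocharacters $\lambda_\delta$ with $\delta\in\bigcup_iX_i$ need not generate a group that contains $\SU$. For example, if $G$ is a direct product and each $A_i$ lies in one factor, then they preserve the tensor decompositions of the spaces $V_\chi$. The next result overcomes this.

\begin{prop}\label{all cocharacters}
For every homomorphism $\gamma:\mu_e\to G$ the cocharacter $\lambda_\gamma$ factors through $\bH$.
\end{prop}

\begin{proof}
Set $g=\gamma(\xi^e)$ and let $R$ be as in Lemma \ref{ramified tower}, so that $R$ takes values in $\bH$. Since $g$ is a semisimple element of $\bH(K)$, it lies in a maximal $K$-torus $T_0$ of $\bH$, namely any maximal $K$-torus of its connected centraliser. This torus commutes with $T_{\langle g\rangle}$, so $T=T_0T_{\langle g\rangle}$ is a $K$-torus.

Choose a cocharacter $\nu$ of $T_0$ with $\nu(\xi)=g$. Both $\lambda_\gamma(x^e)\nu(x)^{-1}$ and $\nu(x)R(x)^{-1}$ are unchanged when $x$ is replaced by $\xi x$. Setting $t=x^{e^2}$, we may therefore write
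\begin{equation}\label{factorisation}
\lambda_\gamma(x^e)\nu(x)^{-1}=\eta_1(t),\qquad \nu(x)R(x)^{-1}=h(t),
\end{equation}
where $\eta_1$ is a cocharacter of $T$ and $h(t)\in\bH(K^c(t))$. By the Bruhat decomposition over the field $K^c(t)$, the element $h(t)$ is the product of a point of $T_0$ and of points of root subgroups. Hence
\[
h(t)=\eta_0(t)\,\tau(t)\,y(t),
\]
where $\eta_0$ is a cocharacter of $T_0$, $\tau$ is a rational map to $T_0$ that is defined at $t=0$, and $y(t)$ is a product of $K^c(t)$-points of root subgroups.

Let $E/K$ be a finite Galois extension that contains $E_0$ and $\xi$, splits $T_0$, and over which all of these data are defined. Consider an embedding $E\to K_v$. For almost all $v$ the non-zero poles of the rational functions involved are units at $v$, so these functions can be evaluated at $\varpi_v$. For almost all $v$ one also has $\tau(\varpi_v)\in\cO_v[G]^\times$, because $\tau$ and $\tau^{-1}$ are regular at $0$. As $T$ is commutative, Lemma \ref{ramified tower}(ii) now shows that $\cM_v$ contains
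\[
\cO_v[G]\,\eta_1(\varpi_v)h(\varpi_v)=\cO_v[G]\,(\eta_1\eta_0)(\varpi_v)\,y(\varpi_v).
\]

The element $y(\varpi_v)$ is a move by Lemmas \ref{root lemma} and \ref{move lemma}(i). So $\eta_1\eta_0$ is admissible, and hence factors through $\bH$. Since $\eta_0$ and $\nu$ factor through $\bH$, the first equality in (\ref{factorisation}) shows that $\lambda_\gamma$ does too.
\end{proof}

\section{The group generated by the Stickelberger cocharacters}\label{generation section}

In this section we work over $\CC$ and prove the following result.

\begin{theorem}\label{generation}
The derived group of $\bH$ is $\SU$.
\end{theorem}

We write $\mathfrak h\subset\CC[G]$ for the Lie algebra of $\bH$ and set $\zeta=\exp(2\pi i/e)$. For $g\in G$ we write $\lambda_g$ for $\lambda_\gamma$, where $\gamma(\zeta)=g$.

\subsection{The Adams operator}

\begin{lemma}\label{adams}
For each $g\in G$ the element $x_g=(g^2-g^{-2})-(g-g^{-1})$ belongs to $\mathfrak h$.
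\end{lemma}

\begin{proof}
Let $m$ be the order of $g$. Identify $\CC[\langle g\rangle]$ with the algebra of functions on $\ZZ/m\ZZ$ so that $g$ corresponds to $j\mapsto\exp(2\pi ij/m)$. Let $B$ be the function of period one with $B(0)=0$ and $B(y)=y-\frac12$ for $0<y<1$, and set $B_a(j)=B(aj/m)$. For $|y|<\frac12$ one has $B(2y)-B(y)=y$. The derivative of $\lambda_{g^a}$ is therefore $e(B_{2a}-B_a)$, and it lies in $\mathfrak h$ by Proposition \ref{all cocharacters}. If $g-g^{-1}=\sum_ac_aB_a$, then $x_g=\sum_ac_a(B_{2a}-B_a)$. So it suffices to know the classical fact that the functions $B_a$ span the space of odd functions.

We recall its proof. Suppose that $f$ is odd and $\sum_jf(j)B_a(j)=0$ for all $a$. Set $\hat f(n)=\sum_jf(j)\sin(2\pi nj/m)$. The Fourier series of $B$ gives $\sum_{n\ge1}\hat f(an)/n=0$ for all $a$. If $f\ne0$, let $d$ be the largest divisor of $m$ for which $n\mapsto\hat f(dn)$ is not identically zero. This function is supported on the integers prime to $m/d$, and so equals $\sum_\psi c_\psi\psi$, where $\psi$ runs over the odd Dirichlet characters modulo $m/d$. Taking $a=db$ gives $\sum_\psi c_\psi L(1,\psi)\psi(b)=0$ for all $b$. This contradicts the non-vanishing of the values $L(1,\psi)$.
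\end{proof}

\begin{remark}
The derivatives of the $\lambda_g$ need not span the Lie algebra of $\bU$. For instance, if $m=7$, then the values of $B_{2a}-B_a$ at $1$, $2$ and $4$ have sum zero for every $a$.
\end{remark}

\subsection{A single representation}

\begin{lemma}\label{one factor}
Let $\rho:G\to\mathrm{GL}(V)$ be irreducible of dimension $n>1$. Then $\rho([\mathfrak h,\mathfrak h])=\mathfrak{sl}(V)$.
\end{lemma}

\begin{proof}
We first show that $d=\dim\rho(\mathfrak h)$ is at least $n^2/4$. Take $\rho$ to be unitary, with character $\chi$, and give $\mathrm{End}(V)$ the Hilbert-Schmidt norm. Let $\Pi$ be the orthogonal projection onto $\rho(\mathfrak h)$, and write $\EE$ for the average over $g\in G$. Since $\rho$ is not self-dual, the Schur orthogonality relations give $\EE\|\Pi\rho(g-g^{-1})\|^2=2d/n$. The same holds with $g^2$ in place of $g$, because squaring permutes $G$. By Lemma \ref{adams} and the triangle inequality,
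\[
\EE\|\rho(x_g)\|^2=\EE\|\Pi\rho(x_g)\|^2\le 8d/n.
\]
On the other hand, $\|\rho(x_g)\|^2=-\chi(x_g^2)$ and
\[
-x_g^2=4-(g^4+g^{-4})+2(g^3+g^{-3})-(g^2+g^{-2})-2(g+g^{-1}).
\]
One has $\EE\chi(g^j)=0$ for $j=\pm1,\pm2,\pm4$. The number $\EE\chi(g^3)$ is the trace of the cyclic permutation of the factors on $(V^{\otimes3})^G$. The dimension of this space is the multiplicity of $V^*$ in $V\otimes V$, which is at most $n$, so the trace has real part at least $-n/2$. Therefore $\EE\|\rho(x_g)\|^2\ge2n$, and $d\ge n^2/4$ as claimed.

The algebra $\mathfrak s=\rho([\mathfrak h,\mathfrak h])$ is semisimple and acts irreducibly on $V$, and the centre of $\mathfrak h$ acts by scalars. Hence
\begin{equation}\label{dimension bound}
n^2\le4(\dim\mathfrak s+1).
\end{equation}
The integer $n$ is odd. Also $V$ is not self-dual as an $\mathfrak s$-module. Otherwise $V^*\cong V\otimes\psi^2$ for some linear character $\psi$ of $G$, and $V\otimes\psi$ would be a non-trivial self-dual irreducible representation of $G$.

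If $\mathfrak s$ is not simple, then $n=ab$ with $a,b\ge3$ and $\dim\mathfrak s\le a^2+b^2-2$, which contradicts (\ref{dimension bound}). So $\mathfrak s$ is simple, and of type $A_{m-1}$ with $m\ge3$, type $D_m$ with $m\ge5$ odd, or type $E_6$. In the last two cases a representation that is not self-dual has dimension at least $2^{m-1}$, respectively $27$, which again contradicts (\ref{dimension bound}). Thus $\mathfrak s\cong\mathfrak{sl}_m$ and $n\le2m$. Apart from the standard representation and its dual, the non-trivial irreducible representations in this range have dimension $6$ (for $m=3,4$) or $10$ (for $m=5$). As $n$ is odd, we conclude that $n=m$.
\end{proof}

\subsection{The proof of Theorem \ref{generation}}

By (\ref{split form}) we must show that $[\mathfrak h,\mathfrak h]$ is all of $\bigoplus_{\chi\in\Phi}\mathfrak{sl}(V_\chi)$. Suppose that it is not. By Lemma \ref{one factor} and Goursat's lemma, its image in the sum of some two non-zero summands is the graph of an isomorphism. We replace one of the two representations by its dual if necessary. We then obtain non-isomorphic irreducible representations $V$ and $V'$ of $G$, of dimension greater than one, and an algebraic character $\psi$ of $\bH$, such that $V'\cong V\otimes\psi$ as representations of $\bH$. In particular $\psi$ is not trivial on $G$.

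Let $i$ be the largest index for which $A_i$ does not act on $V$ by scalars. The image of $A_i$ in $\mathrm{GL}(V)$ is normalised by every $A_j$. So $G$ permutes the eigenspaces of $A_i$, of which there are at least two, and it does so transitively. Let $N$ be the kernel of this permutation action. It is a proper subgroup of $G$.

Let $g\notin N$. Then $g$ has a cycle of some length $m\ge3$, so its eigenvalues on $V$ include a coset of the group of $m$-th roots of unity. Hence two of the weights of $\lambda_g$ on $V$ differ by at least $(m-1)e/m\ge2e/3$. By Proposition \ref{all cocharacters} we can write $\psi(\lambda_g(x))=x^c$ with $c\in\ZZ$. The weights on $V'$ are the weights on $V$ shifted by $c$, and all of these weights lie strictly between $-e/2$ and $e/2$. It follows that $|c|<e/3$. In other words, the argument of $\psi(g)=\zeta^c$ is less than $2\pi/3$ in absolute value.

This applies also to $g^2,g^4,\dots$, none of which lies in $N$. But if a root of unity has non-zero argument of absolute value less than $2\pi/3$, then squaring it strictly increases the absolute value of the argument. Therefore $\psi(g)=1$. We have shown that $G$ is the union of the two proper subgroups $N$ and $\ker(\psi|_G)$, which is impossible. This completes the proof of Theorem \ref{generation}.

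\section*{\large{Part II: Realisable hermitian structures}}

We now combine the results of Part I with the theory of Galois-Gauss sums to characterise the realisable modules, and then give the application to unimodular lattices.

\section{The main results}

\subsection{Statements}

\begin{theorem}\label{main K}
Let $K$ be a number field, $G$ a semiabelian group of odd order and $\Lambda$ a principal lattice in $K[G]$. Let $\Sigma$ be a finite set of places of $K$ and $K'/K$ a finite extension. Then there is a tamely ramified Galois extension $L/K$ with group $G$ that has the following properties.
\begin{itemize}
\item[(i)] $(\cA_{L/K},t_{L/K})$ is isometric to $\Lambda$ as a hermitian $\cO_K[G]$-module.
\item[(ii)] $L$ is linearly disjoint from $K'$ over $K$, and every place in $\Sigma$ splits completely in $L$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{main Q}
Let $G$ be a semiabelian group of odd order and $\Lambda$ a hermitian $\ZZ[G]$-module. Then the following conditions are equivalent.
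\begin{itemize}
\item[(i)] $\Lambda$ is isometric to $(\cA_{L/\QQ},t_{L/\QQ})$ for a tamely ramified Galois extension $L/\QQ$ with group $G$.
\item[(ii)] This is true for infinitely many pairwise linearly disjoint fields $L$.
\item[(iii)] $\Lambda$ is isometric to a principal lattice in $\QQ[G]$.
\end{itemize}
\end{theorem}

We first record what Theorem \ref{main K} gives for arbitrary groups of odd order.

\begin{coro}\label{all groups}
Let $G$ be any group of odd order and $\Lambda$ a principal lattice in $K[G]$. Then there is a tamely ramified Galois extension $L/K$ of odd degree, whose group contains $G$, such that $\Lambda$ is a $G$-stable orthogonal summand of $\cA_{L/K}$.
\end{coro}

\begin{proof}
The group $G$ is soluble by the Feit-Thompson theorem. If $A$ is an abelian normal subgroup, then $G$ embeds in the wreath product $A\wr(G/A)$. By induction, $G$ embeds in an iterated wreath product $W$ of abelian groups of odd order, and $W$ is semiabelian. The lattice $\cO_K[W]\Lambda$ in $K[W]$ is principal, and is the orthogonal sum of the translates $w\Lambda$ for $w\in W/G$. Now apply Theorem \ref{main K} to this lattice.
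\end{proof}

\subsection{The proof of Theorem \ref{main K}}

By Lemma \ref{generators} we have $\Lambda_v=\cO_v[G]x_v$ with $x_v\in\SU(K_v)$, and we may take $x_v=1$ for almost all $v$. Choose a place $w\notin\Sigma$ that splits completely in the field $E_0$ of Lemma \ref{root lemma}. By Theorem \ref{generation}, the simply connected group $\SU$ is the derived group of $\bH$. It is therefore split over $K_w$, and $\SU(K_w)$ is generated by root subgroups of $\bH$. By Lemmas \ref{root lemma} and \ref{move lemma}(i), every element of $\SU(K_w)$ is a move.

The strong approximation theorem \cite[Th.~7.12]{PR} shows that $\SU(K)$ is dense in the group of adelic points of $\SU$ away from $w$. After multiplying $\Lambda$ on the right by an element of $\SU(K)$, we may thus assume that $\Lambda_v=\cO_v[G]$ for all $v\ne w$. At $w$ the move $x_w^{-1}$ takes $\Lambda_w$ to $\cO_w[G]$. So Lemma \ref{move lemma}(ii), with $S=\Sigma$, gives $u\in\bU(K)$ such that $\Lambda_vu=\cO_v[G]$ for $v\in\Sigma$ and $\Lambda_vu\in\cM_v$ for all other $v$. The theorem follows by applying Proposition \ref{local global} to $\Lambda u$.

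\subsection{Galois-Gauss sums and the proof of Theorem \ref{main Q}}

Repeated use of Theorem \ref{main K} shows that (iii) implies (ii), and clearly (ii) implies (i). The remaining implication holds for every group of odd order.

\begin{prop}
If $L/\QQ$ is a tamely ramified Galois extension of odd degree, with group $G$, then $(\cA_{L/\QQ},t_{L/\QQ})$ is isometric to a principal lattice.
\end{prop}

\begin{proof}
We use the notation of \cite{BBH}. Thus $H_L$ is the free abelian group on the embeddings $L\to\QQ^c$, and $\kappa_L:\QQ^c\otimes L\to\QQ^c\otimes H_L$ is the natural isomorphism. The map $\delta_G$, from the units of the centre of $\QQ^c[G]$ to $K_0(\ZZ[G],\QQ^c[G])$, is the inverse of the reduced norm followed by the connecting homomorphism. By \cite[Th.~5.1(i)]{BBH} the element $\mathfrak a_{L/\QQ}$ vanishes. This says that
\begin{equation}\label{gauss}
[\cA_{L/\QQ},\kappa_L,H_L]=\delta_G(\vartheta),\qquad\text{where }\vartheta_\chi=\tau'(\psi_2\chi)/\tau'(\chi).
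\end{equation}
Here $\psi_2$ is the second Adams operator, and $\tau'(\chi)$ is the Galois-Gauss sum of $\chi$ divided by its unramified characteristic.

Since $G$ has odd order, $\tau'(\chi)\tau'(\bar\chi)$ is the Artin conductor of $\chi$. The exponent of a prime in this conductor is $\chi(1)$ minus the average of $\chi$ over an inertia group, and so is unchanged by $\psi_2$. Hence $\vartheta\vartheta^\sharp=1$.

By the theorem of Bayer-Fluckiger and Lenstra \cite{BL}, $L$ has a self-dual normal basis, with generator $b$ say. Its resolvend $r=\sum_gg(b)g^{-1}$ satisfies $rr^\sharp=1$. The lattice $\Lambda$ defined by $\Lambda b=\cA_{L/\QQ}$ is projective, self-dual and isometric to $\cA_{L/\QQ}$. By \cite[Lem.~2.2]{BBH} one has $[\ZZ[G]b,\kappa_L,H_L]=\delta_G(\Nrd(r))$. Subtracting this from (\ref{gauss}) gives
\[
[\Lambda,\id,\ZZ[G]]=\delta_G(c),\qquad c=\vartheta\cdot\Nrd(r)^{-1},\qquad cc^\sharp=1.
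\]
The left hand side lies in $K_0(\ZZ[G],\QQ[G])$, so the exact sequences of relative $K$-theory imply that $c\in\QQ[G]$.

The elements of $\bU$ of reduced norm $c^{-1}$ form a torsor under $\SU$. This torsor has a real point, because $\bU(\RR)$ is a product of $\{\pm1\}$ and compact unitary groups. By the Hasse principle for simply connected groups \cite[Th.~6.6]{PR} it has a rational point $u$. Then $[\Lambda u,\id,\ZZ[G]]=\delta_G(c)+\delta_G(c^{-1})=0$, so $\Lambda u$ is principal.
\end{proof}

\section{Unimodular lattices and fields of prime degree}\label{lattice section}

If $F$ is a subfield of a tamely ramified Galois extension $L/\QQ$ of odd degree, then its inverse different has a square root $\cA_{F/\QQ}$, which is a unimodular lattice for the form $\tr_{F/\QQ}(xy)$. This ideal is again described by the bound on valuations in (\ref{valuation description}), and so $\cA_{F/\QQ}=F\cap\cA_{L/\QQ}$.

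\begin{theorem}\label{summand}
Let $M$ be a positive definite unimodular $\ZZ$-lattice. For every sufficiently large prime $q\equiv3\pmod4$ there are infinitely many totally real fields $F$ of degree $q$ such that $M$ is an orthogonal summand of $\cA_{F/\QQ}$.
\end{theorem}

\subsection{The lattices that occur}\label{paley section}

Let $q>3$ be a prime with $q\equiv3\pmod4$. Let $G$ be the group of maps $a\mapsto ca+b$ of $\FF_q$ in which $c$ is a non-zero square. It is metacyclic of odd order. Let $C$ be the stabiliser of $0$, and $s$ the sum of the elements of $C$.

The elements $sg$ give a basis of the right $G$-module $s\QQ[G]$ that is indexed by $\FF_q$. We use it to identify this module with $V=\QQ^{\FF_q}$, which carries its standard inner product. Write $\one$ for the vector with all coordinates equal to one, and $V_0$ for its orthogonal complement.

Let $P$ be the matrix with $P_{ab}=1$ if $b-a$ is a non-zero square and $P_{ab}=0$ otherwise. Then $P+P^t=\one\one^t-1$. The matrix $J=P-P^t$ commutes with $G$, kills $\one$ and satisfies $J^2=-q$ on $V_0$. Letting $\sqrt{-q}$ act as $J$, we make $V_0$ into a positive definite hermitian space of dimension $(q-1)/2$ over $\QQ(\sqrt{-q})$, with the form
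\[
\langle x,y\rangle=x\cdot y+(Jx\cdot y)/\sqrt{-q}.
\]
The only non-linear irreducible characters of $G$ are the two constituents of $V_0\otimes\CC$. Hence $\SU$ is the special unitary group of $V_0$, and it acts on $V$ on the right, fixing $\one$.

Let $(g_p)$ be a finite adelic point of $\SU$. The lattice $\Lambda$ with $\Lambda_p=\ZZ_p[G]g_p$ is principal, so $\Lambda\cong\cA_{L/\QQ}$ for infinitely many linearly disjoint fields $L$. The field $F=L^C$ is totally real of degree $q$, and $\tr_{F/\QQ}=|C|^{-1}\tr_{L/\QQ}$ on $F$. Taking $C$-invariants, we find that $\cA_{F/\QQ}$ is isometric to the lattice $N$ in $V$ with $N_p=\ZZ_p^{\FF_q}g_p$ for all $p$.

A unimodular sublattice of an integral lattice is an orthogonal summand. To prove Theorem \ref{summand} it is therefore enough to choose $(g_p)$ so that $N$ contains a copy of $M$.

\subsection{A local result}

Let $m$ be the rank of $M$ and $Q$ a Gram matrix, and set $\ell_i=Q_{ii}$. The symmetric matrix $\ell\ell^t-Q$ has even diagonal, so it is equal to $D+D^t$ for an integral matrix $D$.

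\begin{lemma}\label{local solutions}
If $(q-1)/2\ge2m^2+2m+4$, then for every prime $p$ there are vectors $x_1,\dots,x_m$ in $\ZZ_p^{\FF_q}$ with
\begin{equation}\label{system}
\one\cdot x_i=\ell_i,\qquad x_i^tPx_j=D_{ij}\qquad(1\le i,j\le m).
\end{equation}
\end{lemma}

\begin{proof}
We claim that for $(a,b)\ne(0,0)$ in $\FF_p^2$ the matrix $aP+bP^t$ has rank at least $(q-1)/2$. Its columns are the translates of a non-constant function $f$ on $\FF_q$ that is invariant under multiplication by non-zero squares. If $p\ne q$, then the Fourier transform of $f$ is non-zero at some non-zero point, and hence at $(q-1)/2$ points or more. If $p=q$, then $f$ is a non-constant polynomial in $X^{(q-1)/2}$ of degree less than $q$, and its translates span a space of dimension $\deg f+1$. In both cases the claim follows.

The linear equations in (\ref{system}) define an affine space over $\ZZ_p$ of dimension $n=m(q-1)$. Consider a non-trivial combination $\sum c_{ij}x_i^tPx_j$ modulo $p$. Its polar bilinear form has blocks $c_{ij}P+c_{ji}P^t$, so on this affine space it has rank at least $R=(q-1)/2-2m$. The corresponding exponential sum therefore has absolute value at most $p^{n-R/2}$, and the differential of the combination vanishes at no more than $p^{n-R}$ points.

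It follows that (\ref{system}) has at least $p^{n-m^2}-p^{n-R/2}$ solutions modulo $p$, and that at most $p^{n+m^2-R}$ of them are singular. Since $R\ge2m^2+4$, there is a non-singular solution, and it lifts to $\ZZ_p$ by Hensel's lemma.
\end{proof}

\subsection{The proof of Theorem \ref{summand}}

Any solution of (\ref{system}) satisfies $x_i\cdot x_j=\ell_i\ell_j-D_{ij}-D_{ji}=Q_{ij}$. Its projections $x_i-\ell_i\one/q$ to $V_0\otimes\QQ_p$ thus have the hermitian Gram matrix
\[
H=Q-\ell\ell^t/q+(D^t-D)/\sqrt{-q}.
\]
Take $q$ so large that Lemma \ref{local solutions} applies and $H$ is positive definite.

Positive definite hermitian spaces over $\QQ(\sqrt{-q})$ are classified by their dimension and determinant \cite[Ch.~10, \S1]{Scharlau}. Since $m<(q-1)/2$, there are therefore vectors $y_1,\dots,y_m$ in $V_0$ with Gram matrix $H$. The vectors $b_i=y_i+\ell_i\one/q$ satisfy $b_i\cdot b_j=Q_{ij}$, and so span a copy of $M$.

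For almost all $p$ the vectors $b_i$ are integral at $p$, and for these primes we set $g_p=1$. For each remaining prime, take a solution $(x_i)$ of (\ref{system}) over $\ZZ_p$. By Witt's theorem there is a unitary transformation $g_p$ of $V_0\otimes\QQ_p$ that takes the projection of each $x_i$ to $y_i$. The orthogonal complement of the $y_i$ is non-zero, so we can arrange that $g_p$ has determinant one. Then $g_p\in\SU(\QQ_p)$ and $x_ig_p=b_i$ for all $i$.

The lattice $N$ of \S\ref{paley section} thus contains $b_1,\dots,b_m$. This completes the proof of Theorem \ref{summand}.

\end{document}
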